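# Exact Common Information within a Logarithmic Gap under Convexity Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-shot exact common information of every log-concave density on $\mathbb R^N$, and of every $\beta$-concave density with $\beta\ge 2N$, up to an additive $O(\log N)$. The estimates of Li and El Gamal [1] and of Han [2] leave a gap of order $N^2$. For any number of users with vector outputs, the answer is the value of a linear program. For two users it is also the asymptotic exact rate, so block coding saves at most $O(\log N)$ nats per sample. The order $\log N$ is optimal in both statements. As an application, for $n$ users with scalar outputs, the exact rate exceeds Wyner's common information by at most $9n$, which is optimal up to the constant. The one-shot cost exceeds it by at most $n\log\log n+O(n)$.

## I. Introduction

Suppose that $n$ users share a discrete random variable $W$, and that user $i$ produces $X_i$ from $W$ and private randomness. The exact common information $G(P)$ of [3] is the infimum of $H(W)$ over schemes in which $(X_1,\dots,X_n)$ has exactly the law $P$. Our starting point is the estimate

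$$I_D(P)\le G(P)\le I_D(P)+O(n^2), \tag{1}$$

where $I_D$ is the dual total correlation and the outputs are scalar. It was proved in [1] for log-concave densities, and in [2] for $\beta$-concave densities with integer $\beta\ge 2n$.

Thus convexity confines $G(P)$ to a window whose width depends only on the dimension. We ask how narrow such a window can be. A window anchored at $I_D$ has at least linear width, as independent Gaussian pairs show. With a different anchor, the width is logarithmic. Specifically:

- In total dimension $N$, we show that $G(P)$ is within $O(\log N)$ of a linear programming relaxation. For two users it is within $O(\log N)$ of the asymptotic rate, which has a single-letter formula. Both gaps are tight. In particular, we obtain the one-shot cost of every pair of jointly Gaussian vectors up to $O(\log N)$.
- In the setting of (1), we show that exact simulation costs at most 9 nats per user more than Wyner's approximate simulation in rate, and at most $\log\log n+O(1)$ nats per user more in one shot. For convex bodies we also give a geometric formula and a deterministic scheme with the latter accuracy.

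Whether the exact rate equals Wyner's common information [4] was asked in [3]. Yu and Tan [5] showed that it does not, and gave a single-letter upper bound for two users. Yu recently proved that this bound is the exact rate for finite alphabets [6] and for a bivariate Gaussian [7]. These results concern a fixed source and a block length tending to infinity. Ours hold for a single sample, uniformly over the convexity class.

Several ingredients come from earlier work. Completing an approximate code by an expensive but rarely used scheme appears in [3], [5], and our completion is a dyadic decomposition in the style of [1]. The sampling step follows the idea of Newman's theorem [8]. Quantizing a likelihood ratio at logarithmic cost is familiar from channel simulation [9], and the linear program is akin to the partition bound [10]. The additivity in Lemma 1 is due to Yu [6] for finite alphabets.

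Section II contains the general theorem, its tightness and examples. Section III compares exact and Wyner's common information for scalar outputs. Logarithms are natural, and $C$ denotes an absolute constant that may change from line to line.

## II. Constrained Common Information under Convexity Conditions

### A. General Theorem

Let $X=(X_1,\dots,X_n)\sim P$ have a density $f$ on $\mathbb R^N=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_n}$, with $n\ge2$. The density is *$\beta$-concave* if $f^{-1/\beta}$ is convex. We assume throughout that

$$f \text{ is } 2N\text{-concave}. \tag{2}$$

This covers all log-concave densities and all $\beta$-concave densities with $\beta\ge 2N$.

A nonnegative function is a *product* if it has the form $\prod_i q_i(x_i)$. A *decomposition* of $P$ is a random variable $W$, not necessarily discrete, such that $X$ has a product density $\mu_w=\prod_i\mu_{w,i}$ given $W=w$. Then $G(P)=\inf H(W)$ over discrete decompositions, and Wyner's common information is $J(P)=\inf I(W;X)$ over all decompositions.

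The exact rate is $\bar G(P)=\lim_k G(P^{\otimes k})/k$, where user $i$ outputs the $i$-th block of all $k$ samples. It satisfies $J\le\bar G\le G$.

We use two relaxations of $G$:

$$\Gamma_\infty(P)=\inf_W \mathbb E\log\Big\|\frac{\mu_W}{f}\Big\|_\infty,\qquad 
\Gamma(P)=\inf_{W,q}\mathbb E\log\frac{\mu_W(X)}{q_W(X)}. \tag{3}$$

Here $W$ ranges over decompositions, and $(q_w)$ over measurable families of products with $q_w\le f$ almost everywhere.

The first quantity is a linear program in the law of $\mu_W$. For two users with finite alphabets, Kantorovich duality identifies the second with the bound of [5]. Since $\mathbb P(W=w)\mu_w\le f$ for discrete $W$,

$$J\le\Gamma\le\Gamma_\infty\le G. \tag{4}$$

**Theorem 1.** *Under (2),*

$$\Gamma_\infty(P)\le G(P)\le\Gamma_\infty(P)+C\log N. \tag{5}$$

*Moreover, for every $k\ge1$,*

$$G(P^{\otimes k})\le k\Gamma(P)+n\log\Big(3+\frac kn\min\{\Gamma(P),N\log N\}\Big)+Cn+C\log(kN). \tag{6}$$

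*In particular, $\bar G(P)\le\Gamma(P)$ and $G(P)\le\Gamma(P)+Cn\log N$.*

The logarithmic term cannot be removed, even for two Gaussian users.

**Theorem 2.** *For all large $d$, there is a Gaussian law on $\mathbb R^d\times\mathbb R^d$ with $\bar G\le\Gamma\le\Gamma_\infty\le C$ and $G\ge\frac14\log d$.*

**Remark 1.** All these quantities are invariant under measure isomorphisms of each user's space. Theorem 2 therefore yields densities on $[0,1]^2$ with $\Gamma_\infty\le C$ and $G$ arbitrarily large. So (5) fails without a condition such as (2).

For two users, $\Gamma$ is also a lower bound on the rate.

**Corollary 1.** *Under (2) with $n=2$,*

$$\bar G(P)=\Gamma(P)\le G(P)\le\bar G(P)+C\log N.$$

This follows from (4), (6) and the next lemma, which needs no convexity.

**Lemma 1.** *For two users and any laws $P_1,P_2$ with densities $f_1,f_2$, we have $\Gamma(P_1\otimes P_2)=\Gamma(P_1)+\Gamma(P_2)$.*

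*Proof.* Independent decompositions give "$\le$". For the converse, write $(X_j,Y_j)\sim P_j$. Take a decomposition $W$ and products

$$q(x_1,x_2)\,r(y_1,y_2)\le f_1(x_1,y_1)f_2(x_2,y_2)$$

with finite value in (3), suppressing the dependence on $w$. With the convention $0/0=0$, put

$$s(x_1,y_2)=\operatorname*{ess\,sup}_{x_2}\frac{q(x_1,x_2)}{f_2(x_2,y_2)}.$$

Then $sr\le f_1$ and $q/s\le f_2$ almost everywhere, where both left sides are set to zero if $s\in\{0,\infty\}$. Since $q$ and $r$ are almost surely positive at the sample, $0<s(X_1,Y_2)<\infty$ almost surely.

Now $(W,Y_2)$ decomposes $P_1$, with conditional density $\mu(x_1)\mu(y_1|y_2)$ and product minorant $sr$. Likewise $(W,X_1)$ decomposes $P_2$, with conditional density $\mu(x_2|x_1)\mu(y_2)$ and product minorant $q/s$.

The two densities multiply to $\mu_w$, and the two minorants multiply to $qr$. Each log-ratio has an integrable negative part, because each minorant has integral at most one. Hence the two values add up to the original value. ∎

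### B. Examples

**Example 1 (Gaussian vectors).** Let $P_\rho$ be the standard bivariate Gaussian law with correlation $\rho\in[0,1)$. Write its coordinates as $W+\xi$ and $W+\zeta$, where $W,\xi,\zeta$ are independent centered Gaussians with variances $\rho,1-\rho,1-\rho$. The function

$$q_w(x,y)=f(x,y)\exp\Big(-\frac{\rho(x+y-2w)^2}{2(1-\rho^2)}\Big)$$

is a product below $f$. This recovers the bound of [5]:

$$\Gamma(P_\rho)\le\frac12\log\frac{1+\rho}{1-\rho}+\frac{\rho}{1+\rho}. \tag{7}$$

The first term is $I(W;X,Y)$. By [7], the right side equals $\bar G(P_\rho)$, so (7) is an equality by Corollary 1.

Now let two users hold nondegenerate jointly Gaussian vectors with canonical correlations $\rho_j$. Local linear maps reduce their law to $\bigotimes_jP_{\rho_j}$ together with independent private coordinates. Lemma 1 and Corollary 1 give

$$0\le G(P)-\sum_j\Big(\frac12\log\frac{1+\rho_j}{1-\rho_j}+\frac{\rho_j}{1+\rho_j}\Big)\le C\log N,$$

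uniformly in the covariance matrix.

**Example 2 (Convex bodies).** Let $P$ be uniform on a convex body $K\subset\mathbb R^N$. For any decomposition, $q_w=|K|^{-1}\mathbf 1\{\mu_w>0\}$ is a product below $f$, and $q_W(X)=f(X)$ almost surely. Hence $\Gamma=J$, and Theorem 1 gives

$$\bar G(P)=J(P)\le G(P)\le J(P)+Cn\log N.$$

The equality has a known finite-alphabet counterpart [11, Sec. 5.4]. The inequality shows that, for two users, one exact sample costs only $O(\log N)$ more than Wyner's rate.

### C. Proof of Theorem 1

After changing $f$ on a null set, we may assume that it is upper semicontinuous and attains its finite maximum $f_{\max}$. We use the Rényi entropy bound of [2, Example 2] (see also [12, Cor. 7.1]). For a $\beta$-concave density on $\mathbb R^N$ and $N/\beta<\alpha<1$, it states that

$$\mathbb E\Big(\frac{f_{\max}}{f(X)}\Big)^{1-\alpha}\le\prod_{i=1}^N\frac{\beta-i}{\alpha\beta-i}.$$

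Taking $\beta=2N$ and $\alpha=3/4$ gives

$$\mathbb E\big(f_{\max}/f(X)\big)^{1/4}\le2^N. \tag{8}$$

Let $g=(f_{\max}/f)^{1/(2N)}$, a convex function with minimum 1. By (8) and Jensen's inequality, $\mathbb Eg(X)\le4$.

Invertible affine maps of the individual blocks do not change the quantities in Theorem 1. The next lemma fixes the coordinates used from now on.

**Lemma 2.** *After such maps, the following hold.*

(a) *If $0<\eta<1$ and $\|u\|_\infty\le\eta/(2N^2)$, then $f((1-\eta)x+u)\ge(1-\eta)^{2N}f(x)$ for all $x$.*

(b) *If $x$ and $x'$ differ in only one block, then $\|x-x'\|_\infty\le\max\{g(x),g(x')\}$.*

(c) *Every product $q\le f$ satisfies $\int q\le2f_{\max}$.*

*Proof.* Let $K=\{g\le2\}$, a convex body, and let $K_i$ be the intersection of $K-K$ with the subspace of block $i$. In an Auerbach basis, $K_i$ contains the coordinate unit vectors and lies in $[-1,1]^{d_i}$.

Place the origin at the centroid of $K$. Then $-K\subset NK$, so $K-K\subset(N+1)K$. Since $K-K$ contains the unit $\ell_1$ ball, $K$ contains the centered cube of half-side $1/(2N^2)$.

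For (a), we have $u/\eta\in K$, so

$$g((1-\eta)x+u)\le(1-\eta)g(x)+2\eta\le(1+\eta)g(x)\le g(x)/(1-\eta).$$

For (b), assume that $g(x),g(x')$ are finite. Let $z$ be a mode and $\lambda=1/\max\{g(x),g(x')\}$. Both $z+\lambda(x-z)$ and $z+\lambda(x'-z)$ lie in $K$. Hence $\lambda(x-x')\in K_i$ for the block $i$ in question.

For (c), assume $\int q>0$. Let $M_i=\|q_i\|_\infty$ and $M=\prod_iM_i\le f_{\max}$. Fix the other blocks where their factors are nearly maximal and apply (b). For $0<\tau<1$, this gives

$$|\{q_i>\tau M_i\}|\le\big(f_{\max}/(\tau M)\big)^{d_i/(2N)}.$$

Integrate over $\tau$ and multiply over $i$. Since $\prod_i(1-d_i/(2N))\ge1/2$, we obtain $\int q\le2\sqrt{Mf_{\max}}\le2f_{\max}$. ∎

Fix $k$, and set

$$F=f^{\otimes k},\qquad m=kN,\qquad b=-k\log(2f_{\max}).$$

In the next two lemmas $X$ has density $F$. The function $Z=-\log F-b$ is nonnegative, and (8) gives $\mathbb EZ(X)^2\le Cm^2$.

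Define the *cost* of a countable family of products with integrals $\pi_s$ to be $\sum_s\pi_s\log(1/\pi_s)$. Then $G(P^{\otimes k})$ is the infimum of the costs of families that sum to $F$.

For $0<\varepsilon\le1$, put $\eta=\varepsilon/(3m)$ and $\delta=\eta/(2N^2)$. For each cube $Q$ of the grid of side $\delta$ in $\mathbb R^m$, let

$$p(Q)=\mathbb P\big((1-\eta)X\in Q\big).$$

The contraction by $1-\eta$ allows any approximation of $p$ from below to be completed to $F$.

**Lemma 3.** *Let $\psi\ge0$ be constant on each grid cube, with $\int_Q\psi\le(1-\varepsilon)p(Q)$, and let $\theta=1-\int\psi$. Then $F-\psi$ is a countable sum of products with cost at most*

$$\theta b+Cm\sqrt\theta+m\theta\log(4/\delta)+C.$$

*Proof.* Let $F_j$ equal the infimum of $F$ on each grid cube of side $2^{-j}\delta$. If $(1-\eta)x\in Q$, then Lemma 2(a) gives $\inf_QF\ge(1-\eta)^{2m}F(x)$. Integrating over such $x$,

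$$\int_QF_0\ge(1-\eta)^{3m}p(Q)\ge(1-\varepsilon)p(Q).$$

Thus $\psi\le F_0$. The same argument with $2^{-j}\eta$ shows that $\int F_j\ge1-2^{-j}\varepsilon$.

It follows that $F-\psi=\sum_{j\ge0}D_j$ almost everywhere, where $D_0=F_0-\psi$ and $D_j=F_j-F_{j-1}$ are nonnegative. Their integrals $\theta_j$ satisfy

$$\sum_j\theta_j=\theta,\qquad\theta_j\le2^{1-j},\qquad\sum_jj\theta_j\le2\varepsilon\le2\theta.$$

The restriction of $D_j$ to one of its cubes is a product. The cost of all these restrictions is

$$\sum_j\int D_j\Big(b+Z+\log\frac F{D_j}+m\log\frac{2^j}\delta\Big).$$

By Cauchy–Schwarz, the term with $Z$ is at most $Cm\sqrt\theta$. By Jensen's inequality, the next term is at most $\sum_j\theta_j\log(1/\theta_j)\le C$. The last is at most $m\theta\log(4/\delta)$. ∎

Taking $k=1$, $\varepsilon=1$ and $\psi=0$ yields the rough estimate

$$\Gamma(P)\le G(P)\le-\log(2f_{\max})+CN\log N. \tag{9}$$

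The main step turns a continuous decomposition into a discrete one.

**Lemma 4.** *Let $W$ be a decomposition of $P^{\otimes k}$ with $\mu_w\le e^{c(w)}F$ and $c(w)\ge b$. Then*

$$G(P^{\otimes k})\le\mathbb Ec(W)+C\log m.$$

*Proof.* Assume $\mathbb Ec(W)<\infty$, and take $\varepsilon=m^{-2}$.

*Step 1: localization.* Let $X'$ be a conditionally independent copy of $X$ given $W$. Replacing one user's part of $X$ by the same part of $X'$ preserves the law of $X$. By Lemma 2(b), each real coordinate of $X-X'$ therefore has mean absolute value at most $2\mathbb Eg\le8$. The same bound holds for the deviation of each coordinate of $X$ from its conditional median.

Let $B_w$ be the cube of half-side $8m/\varepsilon$ centered at these medians. Then $\mathbb P(X\notin B_W)\le\varepsilon$. Define

$$p_w(Q)=\mathbb P\big(X\in B_w,\ (1-\eta)X\in Q\mid W=w\big),\qquad|p_w|=\sum_Qp_w(Q).$$

The array $p_w$ is a product across users, and

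$$\mathbb Ep_W(Q)\le p(Q),\qquad p_w(Q)\le e^{c(w)}p(Q),\qquad\mathbb E|p_W|\ge1-\varepsilon.$$

Each $p_w$ charges at most $T=(16m/(\varepsilon\delta)+2)^m$ cubes. The number $T$ does not depend on $f$, and $\log T\le Cm\log m$.

*Step 2: sampling.* Put $M=3\varepsilon^{-2}\log(T/\varepsilon)$. Let $\Pi$ be a Poisson process with intensity $Me^{c(w)}P_W(dw)$, and define the load

$$\Lambda(Q)=\sum_{w\in\Pi}\frac{e^{-c(w)}}M\,p_w(Q).$$

Its mean is at most $p(Q)$, and each summand is at most $p(Q)/M$. The Chernoff bound gives

$$\mathbb P\big(\Lambda(Q)>(1+\varepsilon)p(Q)\big)\le e^{-\varepsilon^2M/3}=\varepsilon/T. \tag{10}$$

Delete every point $w$ for which $p_w$ charges a cube with $\Lambda(Q)>(1+2\varepsilon)p(Q)$. Since $1/M\le\varepsilon$, (10) shows that a point added to $\Pi$ at $w$ is deleted with probability at most $\varepsilon$.

Recall the Mecke equation [13, Thm. 4.1]: for nonnegative $\varphi$, the mean of $\sum_{w\in\Pi}\varphi(w,\Pi)$ is the integral of $\mathbb E\varphi(w,\Pi+\delta_w)$ against the intensity. It shows that the surviving load has expected total mass at least $(1-\varepsilon)^2$.

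*Step 3: cost.* Let $\kappa=(1-\varepsilon)/(1+2\varepsilon)\ge1/2$. For each survivor $w$, spread the mass $\kappa e^{-c(w)}p_w(Q)/M$ uniformly over each cube $Q$. This gives a product with integral

$$\pi_w=\kappa e^{-c(w)}|p_w|/M.$$

The sum $\psi$ of these products satisfies the hypothesis of Lemma 3, and $\mathbb E\theta\le1-\kappa(1-\varepsilon)^2\le5\varepsilon$. Their cost is

$$(1-\theta)b+\sum_{w\text{ survives}}\pi_w\Big(c(w)-b+\log\frac M\kappa+\log\frac1{|p_w|}\Big).$$

The bracket is nonnegative, so we may extend the sum to all of $\Pi$. Its mean is then at most $\mathbb Ec(W)-b+\log(2M)+1$.

Adding the cost from Lemma 3 cancels all terms involving $b$. The expected total cost is at most

$$\mathbb Ec(W)+\log(2M)+Cm\sqrt{5\varepsilon}+5m\varepsilon\log(4/\delta)+C\le\mathbb Ec(W)+C\log m.$$

Some realization of $\Pi$ achieves this bound. ∎

To prove (5), take $k=1$ and $c(w)=\log\|\mu_w/f\|_\infty$. Lemma 2(c), applied to $e^{-c(w)}\mu_w$, gives $c(w)\ge b$. Now apply Lemma 4 and take the infimum over $W$.

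To prove (6), choose a pair $(W,q)$ for $P$ with finite value $\Gamma'$ in (3). Take $k$ independent copies and keep the same notation. Write

$$q_w=e^{-a(w)}\prod_i\nu_{w,i},$$

where each $\nu_{w,i}$ is a probability density on the outputs of user $i$. Lemma 2(c), applied to each sample, and $\int q_w\le1$ give $a(w)\ge\max\{b,0\}$. With $S_i=\mathbb ED(\mu_{W,i}\|\nu_{W,i})$, we have

$$k\Gamma'=\mathbb Ea(W)+\sum_iS_i.$$

Define

$$\ell_i=\Big\lceil\log^+\frac{\mu_{W,i}(X_i)}{\nu_{W,i}(X_i)}\Big\rceil.$$

The negative part of a log-likelihood ratio has mean at most one, so $\mathbb E\ell_i\le S_i+2$. Comparison with a geometric law gives $H(\ell_i)\le1+\log(3+S_i)$.

Given $W$, the variable $\ell_i$ depends only on user $i$. Hence $(W,\ell_1,\dots,\ell_n)$ is again a decomposition. Its conditional density is at most $e^cq_w\le e^cF$, where

$$c=a(w)+\sum_i\big(\ell_i-\log\mathbb P(\ell_i\mid w)\big)\ge b.$$

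By concavity of the logarithm,

$$\mathbb Ec\le k\Gamma'+3n+n\log\Big(3+\frac{k\Gamma'-\max\{b,0\}}n\Big). \tag{11}$$

Apply Lemma 4 and let $\Gamma'\to\Gamma(P)$. By (9), $k\Gamma(P)-b\le CkN\log N$. This proves (6). ∎

### D. Proof of Theorem 2

Take $P=P_\rho^{\otimes d}$ with $\rho=2/d$. By (7), $\Gamma(P)\le5$ for large $d$. Then (11) with $k=1$ gives $\Gamma_\infty(P)\le C$.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. The density $L$ of $P$ with respect to $\gamma\otimes\gamma$ is continuous and satisfies

$$\log L(x,y)\le-\frac d2\log(1-\rho^2)+\frac{\rho\langle x,y\rangle}{1-\rho^2}. \tag{12}$$

Suppose that a discrete decomposition has $H(W)\le\frac14\log d$. Write

$$L(x,y)=\sum_w\pi_wu_w(x)v_w(y),$$

where $u_w,v_w$ are probability densities with respect to $\gamma$. The set $\mathcal S=\{w:\pi_w\ge d^{-1/2}\}$ has at most $\sqrt d$ elements. It has probability at least $1/2$ by Markov's inequality. Since $\sum_w\pi_wu_w=\sum_w\pi_wv_w=1$, we have $u_w,v_w\le\sqrt d$ for $w\in\mathcal S$.

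Round these functions down to multiples of $1/16$, obtaining $\tilde u_w,\tilde v_w$, and put $R=\sum_{w\in\mathcal S}\pi_w\tilde u_w\tilde v_w$. Then

$$R\le\min\{L,\sqrt d\}\quad\text{a.e.},\qquad\int R\,d\gamma\,d\gamma\ge\tfrac12\big(\tfrac{15}{16}\big)^2>0.43.$$

The rounded functions partition each user's space into at most $T=(17\sqrt d)^{\sqrt d}$ classes, and $R$ is constant on each product of classes. Classes of measure below $1/(dT)$ contribute at most $2/\sqrt d$ to the integral. So there are classes $A,B$, each of measure at least $1/(dT)=e^{-o(d)}$, with $L\ge1/3$ almost everywhere on $A\times B$.

Remove from $A$ the set $\{|x|^2<0.9d\}$, whose measure is exponentially small in $d$. Then replace $A,B$ by the supports of $\gamma|_A$ and $\gamma|_B$. By continuity, $L\ge1/3$ everywhere on $A\times B$.

Gaussian concentration [14] gives

$$\gamma(A)\gamma(-B)\le\exp\big(-\operatorname{dist}(A,-B)^2/4\big).$$

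Hence some $x\in A$ and $y\in B$ satisfy $|x+y|=o(\sqrt d)$, and therefore $\langle x,y\rangle\le-0.8d$. By (12), $\log L(x,y)\le-1.6+o(1)<-\log3$, a contradiction. ∎

## III. Application to Exact versus Approximate Simulation

### A. Background

We return to the setting of (1), in which every output is scalar and $N=n$.

Wyner's quantity $J$ is the rate associated with long blocks and a vanishing error in the simulated law. Thus $\bar G-J$ is the price of exactness, and $G-J$ also includes the price of using a single sample. Since $I_D\le J$, (1) bounds both prices by $O(n)$ per user. We show that the first is bounded by a constant per user, and the second by $\log\log n+O(1)$ per user.

### B. Main Results

**Theorem 3.** *Let $P$ have a density on $\mathbb R^n$ that is log-concave, or $\beta$-concave with $\beta\ge2n$. Then*

$$J(P)\le\bar G(P)\le J(P)+9n, \tag{13}$$

$$J(P)\le G(P)\le J(P)+n\log\big(3+\min\{J(P)/n,\log n\}\big)+Cn. \tag{14}$$

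*For every even $n$, there is a Gaussian law with $\bar G\ge J+n/6$.*

**Remark 2.** The order of the gap in (13) is therefore optimal. We do not know whether the logarithmic term in (14) is necessary.

Both upper bounds follow from Theorem 1 and the next lemma.

**Lemma 5.** *Under the hypotheses of Theorem 3, $\Gamma(P)\le J(P)+9n$.*

*Proof.* Let $W$ be a decomposition. Cut the $i$-th axis at the quantiles of $\mu_{w,i}$ of levels

$$\dots,\tfrac18,\tfrac14,\tfrac12,\tfrac34,\tfrac78,\dots$$

The resulting intervals have masses $\dots,\frac18,\frac14,\frac14,\frac18,\dots$, with entropy $3\log2$. The two neighbors of any interval together have at most $5/2$ times its mass.

Consider the open boxes formed by these intervals, and let $t(B)=\inf_Bf$. A *diagonal neighbor* of $B$ is obtained by moving to an adjacent interval in every coordinate. We claim that each $B$ has a diagonal neighbor $B'$ on which $f\le t(B)$.

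Fix $t'>t(B)$ and choose $x\in B$ with $f(x)<t'$. The set $\{f\ge t'\}$ is convex and does not contain $x$. So there is $v\ne0$ with $\langle v,y-x\rangle\le0$ on that set. Choose signs $\sigma_i$ with $\sigma_iv_i\ge0$. The diagonal neighbor in direction $\sigma$ lies in $\{\langle v,y-x\rangle>0\}$, so $f<t'$ on it. There are finitely many neighbors, and letting $t'\downarrow t(B)$ proves the claim.

The diagonal neighbors of a box together have at most $(5/2)^n$ times its mass. Consequently,

$$\sum_B\mu_w(B)\Big(\frac{f_{\max}}{t(B)}\Big)^{1/4}
\le\sum_B\frac{\mu_w(B)}{\mu_w(B')}\int_{B'}\Big(\frac{f_{\max}}f\Big)^{1/4}\mu_w
\le\Big(\frac52\Big)^n\int\Big(\frac{f_{\max}}f\Big)^{1/4}\mu_w.$$

Now let $B$ be the random box containing $X$. Averaging over $W$, and using (8) and Jensen's inequality, we get

$$\mathbb E\log\frac{f_{\max}}{t(B)}\le4n\log5.$$

The pair $(W,B)$ is a decomposition, and $t(B)\mathbf 1_B$ is a product below $f$. Since $h(X)\ge\log(1/f_{\max})$,

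$$\Gamma(P)\le I(W,B;X)-h(X)+\mathbb E\log\frac1{t(B)}\le I(W;X)+3n\log2+4n\log5.$$

Finally, $3\log2+4\log5<9$. ∎

For the last assertion of Theorem 3, give the users $n/2$ independent pairs with law $P_{1/2}$. The decomposition in Example 1 shows that $J\le\frac n4\log3$.

Now merge the users into two groups, each containing one member of every pair. This cannot increase $\bar G$. By Lemma 1, Corollary 1 and Example 1, the merged rate is $\frac n2(\frac12\log3+\frac13)$. Hence $\bar G\ge J+n/6$, and Theorem 3 is proved.

The quantities $J$, $\Gamma$ and $\Gamma_\infty$ are variational, and the code in Lemma 4 is random. For convex bodies there is a geometric formula and a deterministic scheme.

For $x$ in the interior of a convex body $K$, let $v(x)$ be the largest volume of an axis-parallel box centered at $x$ and contained in $K$. Its half-sides $r_i(x)$ are the unique solution of a convex program. Define

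$$V(K)=\mathbb E\log\frac{|K|}{v(X)},\qquad X\sim\operatorname{Unif}(K).$$

This resembles the erosion entropy of [1], except that the shape of the box may vary with the point.

**Theorem 4.** *If $P$ is uniform on a convex body $K\subset\mathbb R^n$, then*

$$V(K)-n\log(1+\log n)-Cn\le J(P)\le G(P)\le V(K)+n\log(1+\log n)+Cn.$$

*The upper bound is achieved by a greedy partition of $K$ into dyadic boxes.*

*Proof.* Use the coordinates of Lemma 2. Axis-parallel chords of $K$ then have length at most one, and $K$ contains the centered cube of half-side $1/(2n^2)$. Put

$$A_i=\mathbb E\log\frac1{2r_i(X)}\ge0,\qquad A=\sum_iA_i,$$

so that $V(K)=\log|K|+A$. If $\|\cdot\|_K$ is the gauge of $K$, convexity gives $v(x)\ge((1-\|x\|_K)/n^2)^n$. Since $\mathbb P(\|X\|_K\le t)=t^n$, it follows that $A\le Cn\log n$.

*Lower bound.* Let $W$ be a decomposition. The convex hull of the support of $\mu_w$ is a box in $K$, with sides at most one. Let $\tilde r_i$ be the distance from $X_i$ to the nearer endpoint of the $i$-th side. Then $\prod_i2\tilde r_i\le v(X)$.

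For $0<\lambda<1$, the integral of $(2\tilde r_i)^{\lambda-1}$ over that side is at most $1/\lambda$. Gibbs' inequality therefore gives

$$h(X|W)\le n\log\frac1\lambda+(1-\lambda)\sum_i\mathbb E\log(2\tilde r_i)\le n\log\frac1\lambda-(1-\lambda)A.$$

Thus $I(W;X)\ge V(K)-\lambda A-n\log(1/\lambda)$. Take $\lambda=1/(1+\log n)$.

*Upper bound.* Start from the unit grid, and ignore cells that meet $K$ in a null set. If a cell $B$ with sides $s_i$ is not contained in $K$, then some $i$ satisfies

$$\mathbb E[r_i(X)\mid X\in B]<s_i. \tag{15}$$

Otherwise the box with center $\mathbb E[X\mid X\in B]$ and half-sides $\mathbb E[r_i(X)\mid X\in B]$ would contain $B$. But this box lies in $K$, by convexity. Halve $B$ in the first coordinate satisfying (15), and repeat.

After a fixed number of rounds, let $m_i$ count the halvings of coordinate $i$ in the cell containing $X$. Each halving increases $r_i(X)/s_i$ by an amount whose conditional mean is below one, by (15). Hence

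$$\mathbb E[r_i(X)2^{m_i}]\le\tfrac12+\mathbb Em_i.$$

Jensen's inequality now yields

$$(\log2)\,\mathbb Em_i\le A_i+\log(1+2\mathbb Em_i).$$

It follows that $\mathbb Em_i\le C(1+A_i)$, uniformly in the number of rounds. So the procedure stops almost surely, and the final counts satisfy

$$(\log2)\,\mathbb Em_i\le A_i+\log(1+A_i)+C.$$

The final cell $W$ is a box in $K$, so it is a discrete decomposition. Its entropy is

$$H(W)=\log|K|+(\log2)\sum_i\mathbb Em_i\le V(K)+n\log(1+A/n)+Cn.$$

Since $A\le Cn\log n$, this proves the theorem. ∎
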